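\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cp}{\operatorname{cp}}
\newcommand{\ltlex}{<_{\mathrm{lex}}}

\begin{document}

\title{Transfinite word equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Word equations, ordinals, linear orderings}

\begin{abstract}
  We extend Makanin's theorem to words indexed by arbitrary countable linear orderings. We show that it is decidable whether a system of equations built with product, $\omega$-power, reverse $\omega$-power and shuffle has a solution satisfying given monadic second-order constraints. Every solvable system has a rational solution. It follows that the existential theory of transfinite words, with product, $\omega$-power, lexicographic ordering and monadic second-order predicates, is decidable.

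  We then show that every scattered solution is the image of a rational one under a substitution, and that the existential theory of scattered words is decidable. All the algorithms run in polynomial space when the constraints are given by a finite algebra.
\end{abstract}

\maketitle

\section{Introduction}

Makanin proved in 1977 that it is decidable whether an equation has a solution in finite words~\cite{Makanin}. Schulz added regular constraints on the unknowns~\cite{Schulz}, Plandowski solved the problem in polynomial space~\cite{Plandowski}, and Je\.z found a much simpler algorithm, called recompression~\cite{Jez}. Makanin's theorem has a central place in combinatorics on words, because it gives a single procedure that decides every universal statement about products of words.

Several parts of this combinatorics have been carried over to transfinite words, whose positions form a countable ordinal. Choffrut and Horv\'ath studied their equations, in particular those in two unknowns~\cite{CH}. Carton and Choffrut studied their roots and periods~\cite{CC}. Boasson and Carton proved a Lyndon factorization theorem, and made it effective for rational words~\cite{BC}. A recurring obstacle is that a word can be equal to one of its proper suffixes, so that arguments on lengths and cancellations break down. For general linear orderings the same happens with prefixes.

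On the algorithmic side, three special cases of the problem of solving equations in countable words are well understood. Equations without unknowns are decidable~\cite{Thomas}, even in polynomial time~\cite{BE,LM}. Fixed-point systems $X_i = U_i$ always have a rational solution, which can be computed~\cite{Courcelle,Heilbrunner}. Monadic second-order (MSO) constraints without equations are decidable, and they have rational models when they are satisfiable~\cite{Rabin,Shelah,CCP}. The closest result on arbitrary systems seems to be that of Almeida, Costa and Zeitoun~\cite{ACZ}. It concerns a different structure, the free pro-$\mathsf{R}$ semigroup, whose elements are represented by certain labelled ordinals. Using ideas of Makanin, they show that solvable systems have solutions given by $\omega$-terms. We know of no earlier algorithm for arbitrary equations in transfinite words, even without constraints.

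This paper gives such an algorithm for all countable linear orderings at once. The equations may use the product, the two infinite powers and the shuffle, and each unknown may carry an MSO constraint. Moreover, a system that has a solution has a rational one (Theorem~\ref{thm:main}). For transfinite words we deduce that the whole existential theory is decidable, including the lexicographic ordering (Corollary~\ref{cor:ordinal}). This is best possible in terms of quantifiers: finiteness is an MSO property, and the $\forall\exists$-theory of finite words is undecidable~\cite{Durnev}.

Our second aim is to describe all solutions. We prove that every scattered solution is obtained from a rational solution by substituting words for letters (Theorem~\ref{thm:param}). This is reminiscent of the principal solutions of Lentin~\cite{Lentin}. We use it to decide inequations between scattered words, although two such words need not have a first difference (Theorem~\ref{thm:scattered}).

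The proof combines two known methods. From Je\.z~\cite{Jez}, and from~\cite{DJP} for constraints, we take the compression of pairs and blocks, the removal of the ends of the unknowns, and the counting argument that keeps a system small. From L\"auchli and Leonard~\cite{LL} and Shelah~\cite{Shelah} we take the condensation of an ordering to a point, with shuffles in the dense case. What is new is that recompression can be continued through limit ordinals. The system remains small at a limit stage, and this stage can be reached from some earlier one by a single transformation of polynomial size. A transfinite run therefore contracts to a finite one.

Section~\ref{sec:prelim} recalls countable words and their finite algebras. Section~\ref{sec:equations} states the main theorem and introduces the transformations of systems. Compression is studied in Section~\ref{sec:compression}, and the main theorem is proved in Section~\ref{sec:solving}. Section~\ref{sec:scattered} deals with scattered words.

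\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and states the two results on countable words that we use. Background on linear orderings can be found in~\cite{Rosenstein}.

\subsection{Words}

A \emph{word} is a countable linear ordering whose elements, the \emph{positions}, are labelled by letters. Isomorphic words are equal, and $\varepsilon$ is the empty word. The input alphabet~$A$ is finite and non-empty. The proofs create new letters at will, and a word may use infinitely many of them. An \emph{interval} is a convex set of positions, and the word it carries is a \emph{factor}. Two distinct positions are \emph{consecutive} if no position lies between them.

A word is \emph{transfinite} if its positions are well-ordered; this includes finite words. It is \emph{scattered} if they contain no copy of the ordering~$\mathbb{Q}$. A scattered word with at least two positions has two consecutive positions. An infinite scattered word has an interval of type $\omega$ or of the reverse type $-\omega$, since otherwise its maximal finite intervals would be densely ordered. Finite prefixes can be cancelled: if $ux = uy$ and $u$ is finite, then $x = y$.

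A \emph{substitution} replaces each letter by a word. It is \emph{non-erasing} if these words are non-empty. The product of two words is written $xy$, and we set $x^\omega = xxx\cdots$ and $x^{-\omega} = \cdots xxx$. Let $D$ be a finite non-empty set of letters. There is a unique non-empty word $D^\eta$ over~$D$ that has no first and no last position, and in which every letter of~$D$ occurs between any two positions. The \emph{shuffle} $\{x_1,\ldots,x_k\}^\eta$ is obtained from $\{a_1,\ldots,a_k\}^\eta$ by substituting $x_i$ for~$a_i$.

Given an ordering of~$A$, two transfinite words satisfy $x \ltlex y$ if either $y = xaz$ for some letter~$a$, or $x = uaz$ and $y = ubz'$ for some letters $a < b$. This is a linear ordering.

\subsection{Rational words and constraints}

A word is \emph{rational} (often called \emph{regular}) if it is obtained from letters and~$\varepsilon$ by finitely many uses of the four operations above. Rational scattered words need no shuffle. Rational transfinite words need only the product and the $\omega$-power, so they are the rational words of~\cite{BC}.

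\begin{thm}[Lohrey and Mathissen~\cite{LM}]\label{thm:LM}
  The equality of two rational words can be tested in polynomial time when they are given by expressions in which subexpressions may be shared.
\end{thm}

In particular, the expressions may contain finite powers with exponents written in binary.

A \emph{$\circ$-monoid} is a set~$M$ with a product defined on all words over~$M$. This product must fix the words of length one, and it must not change when the intervals of a partition of a word are replaced by their products. A map~$h$ from letters to~$M$ thus extends to all words. A finite $\circ$-monoid is given by its unit and the tables of the four operations.

\begin{thm}[\cite{CCP}, see also~\cite{Shelah}]\label{thm:CCP}
  Given finitely many MSO sentences on words over~$A$, one can compute a finite $\circ$-monoid~$M$, a map $h\colon A \to M$ and subsets of~$M$ whose inverse images under~$h$ are the sets of models of the sentences. For any finite $\circ$-monoid and any~$h$, each word over~$A$ has the same image as some rational word over~$A$.
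\end{thm}

We fix $M$ and~$h$. Restricting $M$ to the part generated by~$h(A)$, we assume that each element of~$M$ is the image of a rational word over~$A$. We call $h(x)$ the \emph{type} of~$x$. Every new letter is also given a type in~$M$, so every word has a type. A substitution that preserves the types of letters preserves the types of all words.

\section{Equations}\label{sec:equations}

A \emph{term} is built from $\varepsilon$, letters of~$A$ and unknowns with the four operations. A \emph{system} is a finite list of equations between terms. A \emph{constraint} requires the value of an unknown to satisfy a given MSO sentence, or to have its type in a given subset of~$M$.

\begin{exa}\label{exa:first}
  The equation $aX = X$ has the solution $a^\omega$ and no finite solution. The solutions of $aX = Xb$ are the words $a^\omega z b^{-\omega}$, and none of them is transfinite. The equation $XaX = X$ has the solution $\{a\}^\eta$ and no scattered solution.
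\end{exa}

Here is our main result.

\begin{thm}\label{thm:main}
  It is decidable whether a system of equations with MSO constraints has a solution in countable words over~$A$. If it has one, then it has a solution in rational words. The problem is in $\mathrm{PSPACE}$ when the constraints are given by a finite $\circ$-monoid.
\end{thm}

\begin{cor}\label{cor:ordinal}
  The existential theory of transfinite words over~$A$, with the letters, the product, the $\omega$-power, the ordering $\ltlex$ and all MSO-definable unary predicates, is decidable. Every true existential sentence has rational witnesses. The problem is in $\mathrm{PSPACE}$ when the predicates are given by a finite $\circ$-monoid.
\end{cor}
\begin{proof}
  Name each term by an unknown and guess the truth values of the atomic formulas. As $\ltlex$ is linear, a false equality or comparison can be replaced by a true one. By its definition, a comparison is a finite disjunction of systems of equations with new unknowns. Finally, constrain every unknown to be well-ordered. This is one fixed MSO sentence, so it multiplies $M$ by a fixed $\circ$-monoid. Theorem~\ref{thm:main} now applies.
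\end{proof}

\subsection{Normal systems}

We work with equations of a restricted shape. Below, $U$ and $U_i$ are finite words of letters and unknowns, and $u$ and~$v$ are finite words of letters. A \emph{side} has one of the following forms.
\begin{itemize}
\item A \emph{finite side} is a word~$U$.
\item A \emph{power} is $uV^\omega$, where $V = Xv$ or $V = v \neq \varepsilon$, or the mirror image of such an expression. It is \emph{constant} if it has no unknown.
\item A \emph{shuffle} is $\{U_1,\ldots,U_k\}^\eta$.
\end{itemize}
The words $U$, $u$, $V$ and $U_i$ are the \emph{components} of the side. A side is also viewed as a word of letters and unknowns. We only discuss powers $uV^\omega$, the other ones being symmetric.

A \emph{normal system}~$E$ is a finite list of equations between sides, together with a type for each of its unknowns. The letters occurring in~$E$ are its \emph{constants}. Its \emph{size}~$|E|$ is the number of occurrences of letters in its components. A \emph{solution} gives each unknown a word of the prescribed type so that the equations hold. We allow these words to use arbitrary letters. This is harmless when the constants are in~$A$, since each letter outside~$A$ can be replaced by a rational word over~$A$ of the same type.

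By naming subterms and guessing types, Theorem~\ref{thm:main} reduces to the case of a normal system~$E_0$. We assume that each unknown occurs in an equation, adding $X = X$ if necessary. Let $n$ be the number of components of~$E_0$ plus the number of occurrences of unknowns in them, and let
\[
  N = \max(|E_0|,\, 31n).
\]
No system derived from~$E_0$ will have more components or more occurrences of unknowns than~$E_0$.

\subsection{Moves}

Let $E$ and $E'$ be normal systems with the same number of equations, so that each side~$W$ of~$E$ corresponds to a side~$W'$ of~$E'$. Assume that the unknowns of~$E'$ are among those of~$E$. The other unknowns of~$E$ are said to be \emph{erased}. By convention, a solution of~$E'$ gives them the value~$\varepsilon$.

\begin{defi}
  A \emph{move} from $E$ to~$E'$ consists of two words of letters $P_X$ and $S_X$ for each unknown~$X$ of~$E$, and a word of letters $\tau(c)$ for each constant~$c$ of~$E'$. Let $\mu(X) = P_XXS_X$, or $\mu(X) = P_XS_X$ if $X$ is erased, and let $\mu$ and $\tau$ fix all other symbols. We require the following.
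  \begin{enumerate}
  \item The equality $\mu(W) = \tau(W')$ holds for each side~$W$.
  \item Each $\tau(c)$ has the type of~$c$. Each $\mu(X)$, evaluated with the types of~$E'$, has the type of $X$ in~$E$.
  \end{enumerate}
\end{defi}

A move is \emph{short} if all its words are rational and are given by expressions, with binary exponents, of total size at most $q(N+|M|)$. Here $q$ is a fixed polynomial, large enough for Lemmas~\ref{lem:stepmove} and~\ref{lem:limitmove}.

\begin{lem}\label{lem:sound}
  Given a move from $E$ to~$E'$ and a solution $\rho'$ of~$E'$, the assignment $\rho(X) = P_X\,\tau(\rho'(X))\,S_X$ is a solution of~$E$. Moreover, $\rho(W) = \tau(\rho'(W'))$ for each side~$W$.
\end{lem}
\begin{proof}
  Replace each unknown~$X$ by $\tau(\rho'(X))$ in $\mu(W) = \tau(W')$. This gives the last equality, and hence the equations of~$E$. The types are correct by condition~(2).
\end{proof}

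\section{Compression}\label{sec:compression}

We now define three ways of compressing a word. We then apply them to a system with a solution and obtain short moves.

\subsection{Compression of words}

Each of the following \emph{rules} partitions a word into intervals, called its \emph{classes}.
\begin{itemize}
\item The \emph{block rule} merges two consecutive positions if they carry the same letter.
\item A \emph{pair rule} is given by disjoint sets $L$ and~$R$ of letters. It merges two consecutive positions if they carry a word of~$LR$.
\item A \emph{shuffle rule} is given by a type-preserving map~$\kappa$ from letters to letters and a finite non-empty set~$D$ of letters. A \emph{$D$-interval} is an interval whose image under~$\kappa$ is~$D^\eta$.
\end{itemize}
For the first two rules, two positions are in the same class if a finite chain of merges links them, and we let $\kappa$ be the identity. For a shuffle rule, the union of all $D$-intervals containing a given position is empty or is a $D$-interval. The classes are the maximal $D$-intervals and the remaining single positions.

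The \emph{compressed word} $\cp(w)$ is obtained by replacing each class of~$w$, carrying a word~$x$, by a new letter $[\kappa(x)]$ of type~$h(x)$. For block and pair rules, $\cp(w)$ determines~$w$.

\begin{exa}
  The classes of the block rule have the form $a^k$, $a^\omega$, $a^{-\omega}$ or $a^{-\omega}a^\omega$. Those of $a^\omega abba$ are $a^\omega$, $a$, $bb$ and~$a$. The first two are distinct because $a^\omega$ has no last position.
\end{exa}

The next lemma says that the classes of a factor depend on its context only at its ends.

\begin{lem}\label{lem:local}
  Let $J$ be an interval of a word~$w$, regarded as a word of its own.
  \begin{enumerate}
  \item Each class of~$J$ is contained in a class of~$w$.
  \item Each class of~$J$, except perhaps its first two and its last two, is a class of~$w$.
  \item If $J$ is a union of classes of~$w$, then each class of~$J$ is a class of~$w$.
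  \end{enumerate}
\end{lem}
\begin{proof}
  For block and pair rules, the classes of~$J$ are the non-empty intersections of~$J$ with the classes of~$w$, and the three statements follow.

  For a shuffle rule, (1) is clear. Let $K$ be a class of~$J$ and let $K'$ be the class of~$w$ containing it. If $K' \subseteq J$, then $K = K'$, which proves~(3). Otherwise $K'$ is a $D$-interval that leaves~$J$, say on the left, and $K' \cap J$ is a prefix of~$J$. This prefix has a last position only if that position is the last one of~$J$. Once its first and last positions are removed, if they exist, it is empty or a $D$-interval. Hence $K$ is the first, the second or the last class of~$J$.
\end{proof}

We say that the block rule \emph{collapses} a non-empty word~$y$ if $y$ is a finite power of a letter. In that case $y^\omega$ is a single class.

\begin{lem}\label{lem:period}
  Let $y$ be a non-empty word. For each block or pair rule that does not collapse~$y$, there is a non-empty word~$y'$ such that $\cp(xy^\omega)$ ends with $(y')^\omega$ for every word~$x$. If $y$ is finite, then $|y'| \le |y|$, and some block or pair rule either collapses~$y$ or gives $|y'| < |y|$.
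\end{lem}
\begin{proof}
  If no class of $yy$ meets both copies of~$y$, let $y_1 = \varepsilon$. Otherwise $y$ has a first class, and we call it~$y_1$. Write $y = y_1y_2$. The word $y_2$ is non-empty, because a single class whose last and first letters merge can only be a finite power of a letter under the block rule. No class of $xy^\omega$ crosses the end of a prefix $xy^jy_1$ with $j \ge 1$. We may thus take $y' = \cp(y_2y_1)$.

  If $y$ is finite and is not a power of a letter, it has a factor $ab$ with $a \neq b$. For $L = \{a\}$ and $R = \{b\}$ this factor is a class of~$y$. It lies within $y_1$ or~$y_2$, so $|y'| < |y|$.
\end{proof}

\subsection{Compression of systems}

Let $\sigma$ be a solution of a normal system~$E$, and choose a rule. For a shuffle rule we always take a map~$\kappa$ that fixes the constants of~$E$ and sends all other letters of a given type to a single letter. Its range has at most $|E| + |M|$ letters, and $D$ is a subset of this range.

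For each unknown~$X$, remove from $\sigma(X)$ its first class and the next one, as far as they exist. Then do the same at the other end. This gives a factorization $\sigma(X) = p_X\,x\,s_X$, and we call $x$ the \emph{core} of~$X$. We erase $X$ if its core is empty. Otherwise we set $\sigma'(X) = \cp(x)$ and give $X$ the type~$h(x)$.

By Lemma~\ref{lem:local}, each copy of a core in the value $\sigma(W)$ of a side is a union of classes of~$\sigma(W)$. Let $W'$ be obtained from $\sigma(W)$ by replacing each such copy by its unknown, and each other class by its new letter. Then
\[
  \sigma'(W') = \cp(\sigma(W)).
\]
Hence $\sigma'$ is a solution of the system~$E'$ formed by the words~$W'$. We call the passage from $(E,\sigma)$ to $(E',\sigma')$ a \emph{step}.

\begin{lem}\label{lem:size}
  The system $E'$ can be written as a normal system with $|E'| \le |E| + 5n - m$, where $m$ is the number of pairs of consecutive letters in the components of~$E$ that the rule merges ($m = 0$ for a shuffle rule). Each side keeps its form or becomes finite.
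\end{lem}
\begin{proof}
  Call \emph{pieces} the letters of the components and the classes removed from the unknowns. In any context, a piece lies within one class. Let a component~$U$ have $c_U$ occurrences of letters, $k_U$ occurrences of unknowns and $m_U$ merged pairs. Then $\sigma(U)$ has at most $b_U = c_U + 4k_U - m_U$ classes outside the cores. It suffices to write each $W'$ with at most $\sum_U (b_U + 5)$ letters, where $U$ ranges over the components of~$W$. This is clear for a finite side.

  \emph{Case A: $W$ is a shuffle.} If no class meets two copies of components, then by Lemma~\ref{lem:local}(3) we may treat each component as a finite side. Otherwise some class has the non-scattered word $\sigma(W)$ as a factor. The rule is then a shuffle rule, and $\kappa(\sigma(W))$ is a factor of~$D^\eta$ with no first and no last position. It is therefore equal to~$D^\eta$, and $W'$ is a single letter.

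  \emph{Case B: $W = u(Xv)^\omega$ and $X$ is not erased.} Then
  \[
    W' = \cp(up_X)\,\bigl(X\cp(s_Xvp_X)\bigr)^\omega,
  \]
  which has at most $b_u + b_V + 2$ letters.

  \emph{Case C: $W = uV^\omega$ and $W'$ has no unknown.} The word $y = \sigma(V)$ has at most $b_V$ classes. If every finite power of~$y$ has at most four classes, then $y^\omega$ meets at most four classes of~$\sigma(W)$. So $W'$ is finite, of length at most $b_u + 4$. Otherwise let $k$ be least such that $y^k$ has at least five classes. By Lemma~\ref{lem:local}(1), it has at most $\max(b_V,8)$ classes. Write $y^k = y_1y_2$, where $y_1$ consists of the first two. By Lemma~\ref{lem:local}(2), the third class of each copy of~$y^k$ is a class of~$\sigma(W)$. Hence $W' = \cp(uy_1)\cp(y_2y_1)^\omega$, which has at most $b_u + b_V + 10$ letters.
\end{proof}

The next lemma is the counting argument of~\cite{Jez}.

\begin{lem}\label{lem:reduce}
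  If $|E| > 26n$, some block or pair step gives $|E'| < |E|$.
\end{lem}
\begin{proof}
  The components contain at least $|E| - n > 25n$ pairs of consecutive letters. If at least a fifth of them consist of equal letters, use the block rule. Otherwise put each constant into $L$ or~$R$ at random. A pair of distinct letters is merged with probability~$1/4$, so some choice merges at least a fifth of all pairs. In both cases $m > 5n$.
\end{proof}

We call such a step \emph{reducing}. If we start from~$E_0$ and make a reducing step whenever the size exceeds~$26n$, then all other steps can be chosen freely and the size stays at most~$N$.

\begin{lem}\label{lem:stepmove}
  If a step leads from $E$ to~$E'$ and both have size at most~$N$, then there is a short move from $E$ to~$E'$.
\end{lem}
\begin{proof}
  Let $P_X = \kappa(p_X)$, $S_X = \kappa(s_X)$ and $\tau([x]) = x$. Both $\mu(W)$ and $\tau(W')$ are obtained from $\kappa(\sigma(W))$ by replacing the cores by their unknowns, so this is a move. It is short for pair and shuffle rules. For the block rule we must decrease the finite exponents.

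  Let $k_1,\ldots,k_r$, with $r \le 4n$, be the lengths of the finite classes removed from the unknowns. Each finite class of $\sigma(W)$ outside the cores is a product of consecutive pieces. It meets at most two copies of components. Indeed, in a shuffle it meets only one. If it met three in a power, then $\sigma(V)$ would be a finite power of a letter and the class would be infinite. The lengths of these classes are thus given by polynomially many affine forms in $k_1,\ldots,k_r$, with polynomially bounded coefficients.

  We look for new lengths $k'_i$ with the following properties. If $k_i \le |M|$, then $k'_i = k_i$. If $k_i > |M|$ and the class is $a^{k_i}$, then $k'_i > |M|$ and $k'_i$ is congruent to~$k_i$ modulo the ultimate period of the sequence $(h(a^k))_k$, which is at most~$|M|$. Finally, any two of the affine forms compare in the same way ($<$, $=$ or $>$) as before. This is a solvable integer linear program of polynomial size. It therefore has a solution with polynomially many bits~\cite{Papadimitriou}.

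  With these lengths, each piece keeps its type and each infinite class keeps its word. All classes that were equal to some $a^\ell$ become equal to one word $a^{\ell'}$, and we set $\tau([a^\ell]) = a^{\ell'}$. This gives a short move.
\end{proof}

For Section~\ref{sec:scattered}, note that distinct lengths~$\ell$ give distinct lengths~$\ell'$, and that $\ell = 1$ if and only if $\ell' = 1$.

\section{Solving equations}\label{sec:solving}

Theorem~\ref{thm:main} rests on the following proposition.

\begin{prop}\label{pro:chain}
  If $E_0$ has a solution, then some finite sequence of short moves, through systems of size at most~$N$, leads from~$E_0$ to a system without unknowns whose equations hold.
\end{prop}

Let us first explain the idea. We compress a solution until each side has at most one letter. Finitely many steps may not suffice: an $\omega$-word that is not ultimately periodic remains so after any step. We therefore iterate along the ordinals. Before a limit stage, an unknown may lose infinitely many letters at each end, and the lost words may be arbitrarily complicated. However, the limit system still has only finitely many letters in its components. Seen from a sufficiently late stage, the equalities between these letters only say that some lost words agree up to a short prefix or suffix. Such relations can be satisfied by very simple words.

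\subsection{Words that agree up to finite prefixes}

\begin{lem}\label{lem:tails}
  Let the words $p_1,\ldots,p_k$ satisfy a set of relations $vp_i = v'p_j$, where $v$ and $v'$ are finite words of length at most~$N$. Then there are words $P_1,\ldots,P_k$ satisfying the same relations, and a non-erasing substitution~$\pi$ that moves only new letters, such that $\pi(P_i) = p_i$. Each $P_i$ has the form $xy^\omega$ or $xy^\omega e$, where $e$ is a new letter and $x$ and~$y$ are possibly empty words of length at most~$kN$.
\end{lem}
\begin{proof}
  In each relation, one of $v$ and $v'$ is a prefix of the other. Cancelling it, we may assume that the relations have the form $p_i = wp_j$ with $|w| \le N$. View them as the edges of a graph on $\{1,\ldots,k\}$. We treat each connected component separately, with its own new letter.

  Choose a spanning tree and integers~$d_i$ such that $d_i = |w| + d_j$ on its edges and $\min_i d_i = 0$. Then $d_i \le (k-1)N$. Let $z$ be a word~$p_i$ with $d_i = 0$. Walking along the tree from this vertex, we obtain $p_j = x_jz$ with $|x_j| = d_j$ for every~$j$. Indeed, each edge adds or removes a finite prefix, and it never removes more than is available because the integers $d_j$ are non-negative.

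  Each relation now reads $x_iz = wx_jz$. After cancellation it becomes $z = yz$ with $|y| \le kN$. If all these words~$y$ are empty, let $y_0 = \varepsilon$. Otherwise let $y_0$ be one that is not. Then $z = y_0^\omega z'$ for some word~$z'$. Each non-empty~$y$ satisfies $y^\omega = y_0^\omega$, since both are the prefix of~$z$ of length~$\omega$. Let $Z = y_0^\omega e$ and $\pi(e) = z'$, omitting $e$ if $z'$ is empty. Then $Z = yZ$ for every~$y$, and the words $P_i = x_iZ$ are as required.
\end{proof}

As $\pi$ is non-erasing, $P_i$ is empty whenever $p_i$ is.

\subsection{The transfinite run}\label{sec:run}

Fix a solution $\sigma_0$ of~$E_0$. Let $\Omega$ be the disjoint union of the words $\sigma_0(W)$, for all sides~$W$ of~$E_0$. An interval of~$\Omega$ means an interval of one of these words. Its \emph{content} is the factor that it carries.

\emph{Stage~$\alpha$} of the run consists of a partition of~$\Omega$ into intervals called \emph{$\alpha$-cells}, a letter for each cell, and an interval $I_\alpha(X)$ of $\sigma_0(X)$ for each unknown. We maintain four invariants.
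\begin{enumerate}
\item[(I1)] If $\beta < \alpha$, each $\beta$-cell is contained in an $\alpha$-cell, and $I_\alpha(X) \subseteq I_\beta(X)$.
\item[(I2)] The letter of a cell has the type of its content.
\item[(I3)] If two intervals are unions of $\alpha$-cells, then every isomorphism between their contents maps each $\alpha$-cell onto an $\alpha$-cell with the same letter.
\item[(I4)] Each copy of $I_\alpha(X)$ in~$\Omega$ is a union of $\alpha$-cells. Replacing each non-empty copy by~$X$, and each other cell by its letter, gives a normal system $E_\alpha$ of size at most~$N$.
\end{enumerate}
Let $\sigma_\alpha(X)$ be the word of letters of the cells in a copy of $I_\alpha(X)$, and give $X$ the type of this word. By~(I3), the word does not depend on the copy, and $\sigma_\alpha$ is a solution of~$E_\alpha$. Along the run, a side changes its form only by becoming finite. As long as it is a shuffle, its components come from those of the original shuffle, and no cell meets two of their copies.

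At stage~$0$ the cells are the positions, and $I_0(X)$ is the whole of $\sigma_0(X)$. Unknowns with an empty value are kept until the first step erases them.

\subsubsection*{Successor stages}
We apply a step to $(E_\alpha,\sigma_\alpha)$. The classes give the new cells, and the cores give the intervals $I_{\alpha+1}(X)$. Invariant~(I3) is preserved by Lemma~\ref{lem:local}(3). The step is chosen by the first of the following cases that applies, which preserves~(I4).
\begin{enumerate}
\item If $|E_\alpha| > 26n$, make a reducing step.
\item If some side is a constant power, take a shortest non-empty word~$y$ such that it ends with~$y^\omega$. Use a rule that collapses or shortens~$y$, as given by Lemma~\ref{lem:period}.
\item If the value of some side has two consecutive positions, use a block or pair rule that merges them.
\item If the value~$w$ of some side has at least two positions, then it is densely ordered. Choose two positions such that the set~$D$ of letters of $\kappa(w)$ strictly between them is minimal. The open interval between them is a $D$-interval. Use this shuffle rule.
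\item Otherwise all values have at most one position. Use the block rule, which erases all unknowns, and stop.
\end{enumerate}

\subsubsection*{Limit stages}
Let $\lambda$ be a limit ordinal such that all earlier stages are defined. Two positions are in the same $\lambda$-cell if they are in the same $\gamma$-cell for some $\gamma < \lambda$. Two $\lambda$-cells receive the same letter if and only if they have the same content, and this letter has the type of that content. Finally, let $I_\lambda(X) = \bigcap_{\gamma<\lambda} I_\gamma(X)$.

\begin{lem}\label{lem:limitstage}
  Stage $\lambda$ satisfies the four invariants.
\end{lem}
\begin{proof}
  Invariants (I1) and~(I2) are clear. A union of $\lambda$-cells is a union of $\gamma$-cells for each $\gamma < \lambda$. An isomorphism as in~(I3) therefore preserves the $\gamma$-cells for each $\gamma < \lambda$. It thus preserves the $\lambda$-cells and their contents, which proves~(I3). A copy of $I_\lambda(X)$ is a union of $\gamma$-cells for each $\gamma < \lambda$, so it is a union of $\lambda$-cells. It remains to describe~$E_\lambda$.

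  Choose $\beta_0 < \lambda$ such that all systems $E_\gamma$ with $\beta_0 \le \gamma < \lambda$ have the same unknowns and the same sides of finite form. These systems contain no constant power. Otherwise the same sides would be constant powers at all stages $\beta_0 + k$ with $k < \omega$, and only cases (1) and~(2) would be used. Consider the sum of the least ultimate periods of these sides. No period collapses, since its side would become finite. By Lemma~\ref{lem:period}, the sum does not increase in case~(1) and it decreases in case~(2). But case~(1) decreases the size, so case~(2) would occur infinitely often. This is a contradiction.

  Let $\beta_0 \le \gamma < \lambda$, and remove from~$\Omega$ the non-empty copies of the intervals $I_\gamma(X)$. What remains of a finite side, of a power, or of one copy of a component of a shuffle is a sequence of possibly empty intervals separated by these copies. We call them the \emph{$\gamma$-gaps}. They are unions of $\gamma$-cells. Each gap grows with~$\gamma$, and we call its union over all~$\gamma$ a \emph{limit gap}. The limit gaps are disjoint, they are unions of $\lambda$-cells, and they cover the complement of the copies of the intervals $I_\lambda(X)$.

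  We select finitely many gaps as \emph{samples}: all gaps of a finite side, the first two gaps of a power, and the gaps in one copy of each component of a shuffle. The samples contain exactly $|E_\gamma|$ cells at stage~$\gamma$. In a power, all limit gaps after the first have the same content. In a shuffle, corresponding limit gaps in the copies of a component have the same content. By~(I3), such gaps carry the same word at stage~$\lambda$. The sides of~$E_\lambda$ thus keep their forms, and their components can be read from the samples.

  Suppose that the sample limit gaps contain $N+1$ distinct $\lambda$-cells, and pick a position in each. For $\gamma$ large enough, these positions lie in the sample $\gamma$-gaps, in distinct $\gamma$-cells. This contradicts $|E_\gamma| \le N$. Hence $E_\lambda$ is a normal system of size at most~$N$.
\end{proof}

In each of the cases (1) to~(4), at least two cells are united. A strictly increasing sequence of equivalence relations on~$\Omega$ cannot run through all the ordinals. The run therefore stops, with a system without unknowns whose equations hold.

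\subsection{Reaching a limit stage in one move}

The following lemma is the heart of the proof.

\begin{lem}\label{lem:limitmove}
  For each limit stage~$\lambda$, there are $\beta < \lambda$ and a short move from $E_\beta$ to~$E_\lambda$.
\end{lem}
\begin{proof}
  We keep $\beta_0$ and the samples from the previous proof. Mark one position in each $\lambda$-cell of the sample limit gaps. Cells with the same letter have the same content, so we can choose the marks in such a way that any two of these cells are related by an isomorphism matching their marks. There are finitely many marks. We can thus choose $\beta$ with $\beta_0 \le \beta < \lambda$ such that they all lie in the sample $\beta$-gaps.

  Let $X$ be an unknown of~$E_\beta$. For $\beta \le \gamma < \lambda$, the intervals $I_\gamma(X)$ are non-empty and nested. Hence $\sigma_\beta(X) = p_X\,x\,s_X$, where $p_X$ is made of the $\beta$-cells lying to the left of some $I_\gamma(X)$, the word $s_X$ of those lying to the right of some $I_\gamma(X)$, and $x$ of those lying in~$I_\lambda(X)$.

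  Read at stage~$\beta$, a sample limit gap between unknowns $X$ and~$Y$ is $s_X\,g\,p_Y$, where $g$ is the word of the $\beta$-gap and $|g| \le N$. The factor $s_X$ or $p_Y$ is absent if there is no unknown at that end. Each $\lambda$-cell of this gap is an interval that meets~$g$, because of its mark. It therefore reads
  \[
    s\,u\,v\,p,
  \]
  where $uv$ is a factor of~$g$ and $v$ begins with the $\beta$-cell of the mark. Here $s = s_X$ for the first cell of the gap and $s = \varepsilon$ for the others, and symmetrically for~$p$. If two such cells $suvp$ and $s'u'v'p'$ have the same letter, then (I3) at stage~$\beta$ and the choice of the marks give
  \begin{equation}\label{eq:split}
    su = s'u' \qquad\text{and}\qquad vp = v'p'.
  \end{equation}

  Apply Lemma~\ref{lem:tails} to the words $p_X$ and~$\varepsilon$, with all the relations $vp = v'p'$. Apply its mirror image to the words $s_X$ and~$\varepsilon$, with all the relations $su = s'u'$ and with different new letters. We obtain words $P_X$ and $S_X$ and a substitution~$\pi$ such that $\pi(P_X) = p_X$ and $\pi(S_X) = s_X$. Give each new letter~$e$ the type of~$\pi(e)$.

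  If $c$ is the letter of a cell $suvp$, let $\tau(c) = SuvP$, where $S$ and~$P$ are the words that replace $s$ and~$p$. This does not depend on the cell, since the relations~\eqref{eq:split} are preserved. The word $c_1 \cdots c_r$ carried by a sample limit gap at stage~$\lambda$ satisfies
  \[
    \tau(c_1 \cdots c_r) = S_X\,g\,P_Y.
  \]
  If $r = 0$, both members are empty. The other gaps repeat the samples, so $\mu(W) = \tau(W')$ holds for all sides. The types are correct by~(I2), because $\pi$ preserves types. The bounds of Lemma~\ref{lem:tails} show that the move is short.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:chain}]
  By Lemmas~\ref{lem:stepmove} and~\ref{lem:limitmove}, each system $E_\alpha$ with $\alpha > 0$ is reached by a short move from some $E_\beta$ with $\beta < \alpha$. Start from the last stage and go backwards in this way. A decreasing sequence of ordinals is finite, so we arrive at stage~$0$ after finitely many moves.
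\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Compute $M$ by Theorem~\ref{thm:CCP} if it is not given, and guess the types in~$E_0$. The algorithm stores one system of size at most~$N$, which is initially~$E_0$. While this system has unknowns, the algorithm guesses a new system of size at most~$N$ and a short move to it. It checks the equalities $\mu(W) = \tau(W')$ by Theorem~\ref{thm:LM}, treating unknowns as letters, and it checks the types with the tables of~$M$. When no unknown is left, it accepts if the equations hold.

  If $E_0$ has a solution, some execution accepts by Proposition~\ref{pro:chain}. Conversely, given an accepting execution, apply Lemma~\ref{lem:sound} to its moves from the last one to the first. This gives a rational solution of~$E_0$. Replacing each letter outside~$A$ by a rational word over~$A$ of the same type, we get a rational solution over~$A$.

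  Letters can be renamed as long as their types are kept, so polynomially many names suffice. The algorithm thus uses nondeterministic polynomial space, and Savitch's theorem completes the proof.
\end{proof}

\section{Scattered words}\label{sec:scattered}

A shuffle rule loses information, since it identifies letters. Scattered solutions never need this rule, which allows us to say more about them. In this section terms contain no shuffle and there are no constraints, so $M$ is trivial.

\subsection{Description of all solutions}

\begin{thm}\label{thm:param}
  Let $\sigma$ be a solution of a system of equations in scattered words. Then $\sigma = \pi \circ \rho$, where $\rho$ is a solution in rational scattered words over $A$ and finitely many new letters, and $\pi$ is a non-erasing substitution fixing~$A$.
\end{thm}

For instance, each solution of $aX = Xb$ is an image of $a^\omega b^{-\omega}$ or of $a^\omega e\, b^{-\omega}$.

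\begin{proof}
  Put the system in normal form and consider the run from $\sigma_0 = \sigma$. All values remain scattered, so case~(4) is never used. Take the finite sequence of stages from the proof of Proposition~\ref{pro:chain}, but keep the original exponents in the moves of block steps. We show, from the last of these stages to the first, that $\sigma_\alpha = \pi_\alpha \circ \rho_\alpha$, where $\rho_\alpha$ is a rational scattered solution of~$E_\alpha$ and $\pi_\alpha$ is non-erasing and fixes the constants of~$E_\alpha$. This is trivial at the last stage.

  Consider the move from $E_\beta$ to~$E_\alpha$. Let $\theta$ map the letter of each $\alpha$-cell to the word that this cell carries at stage~$\beta$. It is well defined: for a step we have $\theta([x]) = x$, and for a limit we use~(I3). Let $\pi$ be the substitution of Lemma~\ref{lem:limitmove} if $\alpha$ is a limit, and the identity otherwise. By construction,
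  \[
    \theta(c) = \pi(\tau(c))
    \qquad\text{and}\qquad
    \sigma_\beta(X) = \pi(P_X)\,\theta(\sigma_\alpha(X))\,\pi(S_X)
  \]
  for each constant~$c$ of~$E_\alpha$ and each unknown~$X$ of~$E_\beta$.

  Rename the letters of $\rho_\alpha$ that are not constants of~$E_\alpha$ into letters used nowhere else, and adjust $\pi_\alpha$ accordingly. Let $\rho_\beta$ be given by Lemma~\ref{lem:sound}. Define $\pi_\beta$ as $\theta \circ \pi_\alpha$ on the renamed letters and as~$\pi$ on the others. The substitutions $\pi_\beta \circ \tau$ and $\theta \circ \pi_\alpha$ agree on all letters of~$\rho_\alpha$. Hence $\pi_\beta(\rho_\beta(X)) = \sigma_\beta(X)$. A last renaming at stage~$0$ makes the substitution fix all of~$A$.
\end{proof}

\subsection{Inequations}

The reduction of inequations used for Corollary~\ref{cor:ordinal} fails for scattered words. The words $a^{-\omega}$ and $b^{-\omega}$ have no first difference. Conversely, the words $a^{-\omega} \cdot ab$ and $a^{-\omega} \cdot b$ are equal, although a common prefix is followed by different letters.

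\begin{thm}\label{thm:scattered}
  The existential theory of scattered words over~$A$, with the letters, the product and the powers $\omega$ and~$-\omega$, is in $\mathrm{PSPACE}$. Every true existential sentence has rational witnesses.
\end{thm}

Guessing the truth values of the atomic formulas, we reduce to a normal system~$E_0$ in which some pairs of sides must be equal and the others must be different. From now on, a solution has to be scattered and to satisfy the inequations too. The first lemma shows that additional letters are still harmless.

\begin{lem}\label{lem:coding}
  If $E_0$ has a solution, then it has a rational solution over~$A$.
\end{lem}
\begin{proof}
  Apply Theorem~\ref{thm:param} to the equations of~$E_0$. The rational assignment~$\rho$ satisfies the inequations, because $\pi \circ \rho$ does. Let $e_1,\ldots,e_r$ be its letters outside~$A$. By induction on rational expressions, there is an integer $k \ge 1$ such that no word $\rho(W)$ has an interval of type~$\omega^k$ or of the reverse type. Fix $a \in A$, and let $z_j$ be the mirror image of $a^{\omega^j}$ followed by $a^{\omega^j}$. These words are rational, scattered and pairwise distinct. Substitute $z_{k+i}$ for~$e_i$. It suffices to show that each $\rho(W)$ can be recovered from its image.

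  Let $J$ be an interval of the image, of type $\omega^j$ with $j \ge k$. It cannot enter an inserted copy from the left, since such a copy has no first position. If $J$ were not contained in a copy, a non-empty suffix of~$J$ would avoid all copies. This suffix has type~$\omega^j$, which contradicts the choice of~$k$. The same holds for the reverse type. An interval carrying $z_j$ is the union of two overlapping intervals of these types, so it lies in one copy. The inserted copies are therefore the maximal intervals carrying some $z_j$ with $j > k$, and each of them determines its letter~$e_i$.
\end{proof}

Rational solutions need no limit stage, provided that the steps are well chosen.

\begin{lem}\label{lem:finiterun}
  From a rational solution of~$E_0$, some finite sequence of block and pair steps leads, through systems of size at most~$N$, to a system with finite sides and no unknowns.
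\end{lem}
\begin{proof}
  By induction on rational expressions, there is a finite list of non-empty words with the following property. In the value of a side, each non-empty prefix with no last position ends with $y^\omega$ for some~$y$ in the list. There is a symmetric list for suffixes.

  After a block or pair step, delete the collapsed words and replace each other~$y$ by the word~$y'$ of Lemma~\ref{lem:period}. The property is preserved. Indeed, a non-empty prefix of $\cp(w)$ with no last position is $\cp(x)$ for a prefix~$x$ of~$w$ with no last class. This prefix ends with some $y^\omega$ from the list, and $y$ is not collapsed.

  Make a reducing step whenever the size exceeds~$26n$. Otherwise, suppose that some value is infinite. It has an interval of type $\omega$ or~$-\omega$, so the lists contain a finite word. Collapse or shorten a shortest one. Consider the pair formed by the number of words in the lists and the least length of a finite one, taken to be~$\omega$ if there is none. This pair never increases lexicographically, and it decreases at each step of the second kind. Only finitely many reducing steps can follow one another. All values thus become finite after finitely many steps. From then on, the run of Section~\ref{sec:run} decreases their total length at each step until it stops.
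\end{proof}

It remains to certify that a move preserves inequations. Let $F$ be a set of two-letter words over the constants of a system~$E$. A solution \emph{respects}~$F$ if $F$ contains each two-letter factor of the value of a side that consists of constants. Let $F'$ be such a set for~$E'$. A move from $E$ to~$E'$ is \emph{safe} for $(F,F')$ if its expressions contain no shuffle and the following conditions hold for some block or pair rule.
\begin{enumerate}
\item[(a)] The map $\tau$ is injective on the constants of~$E'$, and each $\tau(c)$ is a single class.
\item[(b)] If $cd \in F'$, then $\tau(c)\tau(d)$ has two classes.
\item[(c)] The set $F$ contains each two-letter word of constants of~$E$ that is a factor of some $\tau(c)$, or of some $\tau(cd)$ with $cd \in F'$.
\end{enumerate}

\begin{lem}\label{lem:safe}
  Let a short move from $E$ to~$E'$ be safe for $(F,F')$. If $E'$ has a rational solution respecting~$F'$, then $E$ has a rational solution respecting~$F$.
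\end{lem}
\begin{proof}
  Let $\rho'$ be the solution of~$E'$. Rename injectively its letters other than constants into new letters, used nowhere else. Let $\rho$ be given by Lemma~\ref{lem:sound}, so that $\rho(W) = \tau(w)$ for $w = \rho'(W')$.

  Two consecutive positions of $\tau(w)$ come from one position of~$w$ or from two consecutive ones. In the latter case, either one of them carries a new letter or they carry a word of~$F'$. By~(c), the assignment $\rho$ respects~$F$.

  Now apply the rule to $\tau(w)$, but never merge a new letter. By (a) and~(b), the classes are exactly the images of the positions of~$w$. As $\tau$ is injective on letters, $\tau(w)$ determines~$w$. Hence $\rho$ satisfies the inequations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scattered}]
  Use the algorithm of Theorem~\ref{thm:main}, but guess a set~$F$ with each system and allow only safe moves. Accept when a system with finite sides and no unknowns is reached, if its equations and inequations hold and its two-letter factors are in its set~$F$. This takes polynomial space. If the algorithm accepts, then $E_0$ has a rational solution over~$A$ by Lemmas~\ref{lem:safe} and~\ref{lem:coding}.

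  Conversely, suppose that $E_0$ has a solution. By Lemma~\ref{lem:coding} it has a rational one, and we take the steps of Lemma~\ref{lem:finiterun}. They preserve the inequations, since $\cp$ is injective. At each stage, let $F$ be the set of two-letter words of constants that occur in the values of the sides. With the original exponents, the moves of Lemma~\ref{lem:stepmove} are safe, because each $\tau(c)$ is a class of a value and each $\tau(cd)$ with $cd \in F'$ consists of two consecutive classes. They remain safe with the decreased exponents, by the remark after that lemma. Some execution therefore accepts.
\end{proof}

Countability is only needed for shuffles and constraints. The proofs of Theorems~\ref{thm:param} and~\ref{thm:scattered} thus apply unchanged to scattered words of any cardinality. With a one-letter alphabet, we obtain that the universal theory of all scattered order types, with the sum and the multiplications by $\omega$ and~$-\omega$, is decidable.

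\section*{Conclusion}

Three questions are left open by these results.

Inequations have been decided for transfinite words with constraints, and for scattered words without constraints. We do not know whether they are decidable for all countable words. The shuffle rule identifies letters, and it may turn different words into equal ones.

We do not know either whether inequations and constraints can be combined for scattered words. Lemma~\ref{lem:safe} needs letters that are used nowhere else, and a constraint may leave no room to encode them.

Finally, the definition of the Lyndon words of~\cite{BC} quantifies over all suffixes, so Corollary~\ref{cor:ordinal} does not cover it. It would be interesting to know whether the existential theory of transfinite words remains decidable with a predicate for these words.

\end{document}
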